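# A short proof that star 3-colouring is polynomial on graphs of diameter three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brause, Golovach, Martin, Ochem, Paulusma and Smith proved that Star 3-Colouring is solvable in polynomial time on graphs of diameter at most 3 and is NP-complete on graphs of diameter at most 8. We give a one-page proof of the first statement: every yes-instance has a dominating set of at most 13 vertices, and such a set reduces the problem to a constant number of 2-SAT instances. We also give a short direct reduction that improves 8 to 6.

## 1. Introduction

Graphs are finite and simple, with $n$ vertices and $m$ edges. A *star $k$-colouring* is a proper colouring with colours $1,\dots,k$ that has no bicoloured $P_4$. Here a $P_4$ is a path on four vertices, not necessarily induced. Equivalently, any two colour classes induce a forest of stars. Star $k$-Colouring asks whether a given graph has such a colouring.

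A set $X$ *dominates* the vertices that lie in $X$ or have a neighbour in $X$. It is a *dominating set* if it dominates every vertex.

We prove the following.

**Theorem.** *Let $d\ge1$ and $k\ge3$. On graphs of diameter at most $d$, Star $k$-Colouring is*

- *(a) solvable in $O(m^2)$ time if $k=3$ and $d\le3$;*
- *(b) NP-complete if $k=3$ and $d\ge6$;*
- *(c) solvable in polynomial time if $k\ge4$ and $d=1$, and NP-complete if $k\ge4$ and $d\ge2$.*

**Previous work.** Brause et al. [4] proved this theorem with running time $O(nm^2)$ in (a) and with $d\ge8$ in (b). They left the cases $k=3$, $4\le d\le7$ open. I know of no later simplification or improvement; see [11] for a survey of related results.

Part (a) is the main result of [4]. The proof there analyses 4-cycles and 5-cycles, removes twins, and branches around a vertex of large degree. It then sorts the three distance layers of that vertex into eleven sets and reduces their colour lists case by case. The hardness proof in [4] rests on the theorem of Mertzios and Spirakis [8] that 3-Colouring is NP-complete for diameter 3.

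**What is new.** The case analysis is replaced by one structural fact, proved by counting edges: a star 3-colourable graph of diameter at most 3 has a dominating set of size at most 13. The proof of (b) is also new. It avoids [8] and settles the open cases $d=6$ and $d=7$.

The proof of the theorem uses only two outside results:

- 2-SAT is solvable in linear time [2].
- Not-All-Equal 3-SAT is NP-complete [10]. Given clauses of three literals each, this problem asks for an assignment under which every clause has both a true and a false literal.

**Borrowed ideas.** The charging in Lemma 1 is the known orientation associated with a star colouring [1, 9]. Precolouring a dominating set and finishing with 2-SAT is Edwards' method for ordinary 3-colouring [7]. Treating a $P_4$ as a constraint on its two end edges is the idea behind the edge-extension of [4]. The $K_{2,3}$ gadget in Section 3 comes from [5, 1], and the argument for (c) is the one in [4].

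## 2. Diameter three: proof of (a)

Degrees are always taken in the whole graph $G$.

**Lemma 1.** *Let $G$ be star 3-colourable and let $W\subseteq V(G)$. If every vertex of degree 2 in $W$ has a neighbour outside $W$, then $G[W]$ has at most $|W|$ edges.*

*Proof.* Fix a star 3-colouring $c$. Every edge $uv$ has an end, say $u$, whose only neighbour of colour $c(v)$ is $v$. Otherwise the edge would extend at both ends to a bicoloured $P_4$. Charge each edge of $G[W]$ to one such end.

Suppose $u$ is charged twice. Then each of the two colours other than $c(u)$ occurs exactly once on $N(u)$. So $u$ has degree 2 and both its neighbours lie in $W$, contrary to the hypothesis. ∎

**Lemma 2.** *Given a graph $G$ of diameter at most 3, we can in linear time either find a dominating set of size at most 13 or conclude that $G$ is not star 3-colourable.*

*Proof.* Start with $X=\emptyset$. While some vertex of degree 2 is not dominated by $X$, choose one and add its two neighbours to $X$.

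The chosen vertices $s_1,\dots,s_t$ are pairwise non-adjacent and have disjoint neighbourhoods. So they are pairwise at distance exactly 3, and an edge joins $N(s_i)$ to $N(s_j)$ whenever $i\ne j$. Every vertex of $X$ has a neighbour $s_i$, which lies outside $X$. If $G$ is star 3-colourable, Lemma 1 therefore gives
$$\binom t2\le |X|=2t,$$
that is, $t\le5$. So we reject unless $|X|\le10$. If $X$ is dominating, we are done.

Otherwise we use the following observation, which holds for every vertex set $Y$:

> (∗) A path of length at most 3 between two vertices not dominated by $Y$ avoids $Y$.

Indeed, each vertex of such a path is an end or is adjacent to an end.

By (∗), all vertices not dominated by $X$ lie in one component $C$ of $G-X$. Every vertex of degree 2 in $C$ has a neighbour in $X$. So by Lemma 1 we may reject unless $C$ consists of a spanning tree $T$ and at most one extra edge. Let $Y$ consist of $X$ and one end of the extra edge, if there is one. Then $|Y|\le11$.

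Let $U$ be the set of vertices not dominated by $Y$; we may assume $U\ne\emptyset$. By (∗), any two vertices of $U$ are at distance at most 3 in $T$. The smallest subtree of $T$ containing $U$ has all its leaves in $U$, so it has diameter at most 3. It is therefore dominated by its one or two central vertices. Adding these to $Y$ gives a dominating set of size at most 13.

The construction uses only greedy marking, a graph search and the pruning of leaves, so it takes linear time. ∎

**Lemma 3.** *Given a graph $G$ without isolated vertices and a dominating set of size $r$, we can decide in $O(9^r m^2)$ time whether $G$ is star 3-colourable.*

*Proof.* Add to the dominating set one neighbour of each of its members. This gives a set $D$ of size at most $2r$ in which every vertex of $G$ has a neighbour. Try each of the at most $9^r$ proper 3-colourings $\varphi$ of $G[D]$.

For each edge $uv$ we name two proper colourings of its ends, its *candidates*, such that every star 3-colouring extending $\varphi$ uses one of them. This is immediate if $u$ or $v$ lies in $D$. Otherwise there is a path $xyuv$ with $x,y\in D$, say with $\varphi(x)=1$ and $\varphi(y)=2$. This path must not be bicoloured, so $(u,v)$ must be coloured
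$$(3,1),\qquad(3,2)\qquad\text{or}\qquad(1,3).$$
These options give $v$ three different colours, so a neighbour of $v$ in $D$ excludes one of them. The other two are the candidates.

Take one Boolean variable per edge to choose its candidate. For every two edges, forbid each pair of candidates that

- disagree on a common vertex, or
- use the same two colours, if the edges are the end edges of a $P_4$.

This is a 2-SAT formula, which can be built and solved in $O(m^2)$ time. Every solution defines a star 3-colouring of $G$, and every star 3-colouring extending $\varphi$ gives a solution. So we accept if and only if the formula is satisfiable for some $\varphi$. ∎

A graph of diameter at most 3 with $n\ge2$ has no isolated vertices. Lemma 2, followed by Lemma 3 with $r\le13$, proves (a).

## 3. Hardness: proofs of (b) and (c)

Star $k$-Colouring is clearly in NP.

**Proof of (b).** We reduce from Not-All-Equal 3-SAT.

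To *bond* two vertices means to give them three new common neighbours of degree 2. In a star 3-colouring, bonded vertices have different colours. Otherwise two of the new vertices would also share a colour, giving a bicoloured 4-cycle. The new vertices must then all have the third colour.

*Construction.* The *main* vertices are a hub $h$, the two literals of each variable, and one vertex for each clause. Bond $h$ to every other main vertex, and bond the two literals of each variable to each other. For each clause $b=(p,q,r)$, add four paths $b\,u\,w\,\ell$, called *links*, with ends
$$\ell=p,\quad q,\quad \bar r,\quad \bar r.$$
Each link has its own two new inner vertices $u,w$. Every vertex is within distance 3 of $h$, so the diameter is at most 6.

Once the main vertices are coloured, call a link *mixed* if its two ends have different colours.

*From a colouring to an assignment.* Let $c$ be a star 3-colouring, with $c(h)=3$. All other main vertices have colour 1 or 2, and opposite literals have different colours. Reading 1 as true and 2 as false gives an assignment.

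Through its two bonds, each literal $\ell$ has neighbours of both colours other than $c(\ell)$. Hence $c(u)\ne c(\ell)$ on every link $b\,u\,w\,\ell$, since otherwise $u\,w\,\ell$ would extend to a bicoloured $P_4$. A mixed link therefore has $c(u)=3$ and $c(w)=c(b)$.

Two mixed links $b\,u\,w\,\ell$ and $b\,u'w'\ell'$ would thus give the bicoloured path $w\,u\,b\,u'$. But if $c(p)=c(q)=c(r)$, then exactly two of the four links at $b=(p,q,r)$ are mixed. So every clause has both a true and a false literal.

*From an assignment to a colouring.* Take a not-all-equal assignment. Colour the true literals 1, the false literals 2, and $h$ with 3. Give each clause vertex $b=(p,q,r)$ the colour of $\bar r$. At least one of $p,q$ also has this colour, so at most one link at $b$ is mixed.

Give the new vertices of each bond the third colour. For a link $b\,u\,w\,\ell$, let $i$ be the colour of $b$ and let $\{i,j\}=\{1,2\}$. Colour the link
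$$i,3,i,j\ \text{ if it is mixed},\qquad i,j,3,i\ \text{ otherwise}.$$
The colouring is proper.

Suppose there is a bicoloured $P_4$. Each of its two inner vertices has two neighbours of equal colour. One of the two is not main, since no two main vertices are adjacent. The only non-main vertices with two neighbours of equal colour are the vertices $u$ of mixed links $b\,u\,w\,\ell$.

So the $P_4$ consists of $b,u,w$ from a mixed link and a further vertex of colour 3 adjacent to $b$ or $w$. But this is the only mixed link at $b$, so every neighbour of $b$ or $w$ other than $u$ has colour $j$. This is a contradiction. ∎

**Proof of (c).** A graph of diameter at most 1 is complete, so it is star $k$-colourable exactly when $n\le k$.

For $d\ge2$, take an instance $G$ of Star 3-Colouring and add $k-3\ge1$ vertices, each adjacent to all other vertices. The result has diameter at most 2. In a proper colouring, each added vertex is alone in its colour class, so it lies on no bicoloured $P_4$. Hence the new graph is star $k$-colourable if and only if $G$ is star 3-colourable, and hardness follows from (b). ∎

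## 4. Remarks

The first half of the proof of Lemma 2 gives a second route to (a), using general algorithmic theorems. In a yes-instance, Lemma 1 applies to every component of $G-X$, so each component has at most one cycle. Since $|X|\le10$, every star 3-colourable graph of diameter at most 3 has treewidth at most 12.

In linear time one can find a tree decomposition of width at most 12 or report that none exists [3]. Given one, any fixed monadic second-order property can be tested in linear time [6], and star 3-colourability is such a property. So (a) even holds with linear running time.

The cases $k=3$, $d\in\{4,5\}$ remain open.
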